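# Safe and unsafe overshoots of any shape and amplitude at saddle-node bifurcations in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a system of finite or infinite dimension whose control parameter is pushed beyond a saddle-node bifurcation and then returns to a baseline at distance $R_d$ below it. Existing criteria for surviving such an overshoot require shallow and slow forcing, or they are restricted to scalar models. Here we prove that one Rayleigh quotient $\Lambda$ of the forcing decides the outcome for every system near a generic fold. The overshoot is safe for $\Lambda\le1-C\epsilon$ and unsafe for $\Lambda\ge1+C\epsilon$, where $\epsilon\propto\sqrt{R_d}$. The constant $C$ does not depend on the amplitude, duration or shape of the overshoot, and the order $\epsilon$ is optimal. For unimodal overshoots this fixes the critical duration up to a factor $1+O(\epsilon)$ at all amplitudes. We obtain the large-amplitude exponents and prefactors for all integrable shapes and for tails $|t|^{-\kappa}$ with any $\kappa>0$. For $\kappa<2$ the safe region is larger than the inverse square-root law predicts, and for $\kappa<1$ the critical duration stays positive at infinite amplitude.

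> **A system can cross a tipping point for a limited time and still recover. How long it may stay there matters for ice sheets, ocean circulation and ecosystems under temporary warming [1,2]. For shallow and slow overshoots the admissible duration falls as the inverse square root of the amplitude [3]. For high overshoots other laws were found in a model with one variable [4]. Real systems have many variables, and a high, short pulse disturbs all of them. We show that a one-variable calculation nevertheless locates the border between recovery and tipping, with an error that is controlled for all pulses at once. The only small quantity needed is the distance of the unforced system from its tipping point.**

## I. Introduction

In a saddle-node bifurcation, or fold, a stable state collides with a saddle. We place the fold at the value $r=0$ of the control parameter, with both states present for $r<0$. In an overshoot the parameter leaves a baseline $-R_d<0$, reaches a peak $R>0$, spends a total time $t_e$ above zero, and comes back. The overshoot is *safe* if the system recovers, and *unsafe* if it tips. The usual model is the normal form

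$$\dot y=ky^2+r(t),\qquad k>0 . \tag{1}$$

Following Ref. [4], we measure amplitude and duration by

$$H=R/R_d,\qquad T=\sqrt{kR_d}\;t_e .$$

Ritchie, Karabacak and Sieber [3] derived the border $T=2H^{-1/2}$ for $n$-dimensional systems under shallow, slow, parabolic forcing. Sinet *et al.* [5] recently carried it over to coupled systems in the same regime.

Enache, Kozak, Wunderling and Vollmer [4] removed the restrictions on the forcing, for Eq. (1) only. They found a crossover at $H\approx1$ to a law that depends on the tails of $r(t)$. For tails $|t|^{-\kappa}$ they enclosed the border between multiples of $H^{-1+1/(\kappa+1)}$ and $H^{-1+1/\kappa}$, and their simulations favored the second exponent.

This leaves open where exactly the border lies. It also leaves open whether the crossover exists outside Eq. (1). A high and short pulse is neither small nor slow, and it excites the modes that the normal form discards. The usual justification of Eq. (1) therefore fails in the regime where the new laws appear.

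The present paper answers both questions. For every system near a generic fold we locate the border with a relative error $O(\sqrt{R_d})$ that is uniform over all overshoots. This is the main result. The laws for large $H$ follow from it, with their prefactors.

Section II solves the normal form in a way that tolerates perturbations. Section III contains the main theorem, its proof and its optimality. Section IV evaluates the border for specific shapes. Section V discusses earlier work and applications, and Sect. VI summarizes. The Appendix treats high overshoots far from the fold.

## II. Solution for the normal form

An *overshoot* is a bounded measurable function $r(t)\ge-R_d$ that tends to $-R_d$ as $|t|\to\infty$ and is positive on a set of measure $t_e>0$. It may be discontinuous and may have any number of peaks. With $r_\pm=\max(\pm r,0)$ we define the *overshoot number*

$$\Lambda=\sup_{\psi\ne0}\frac{\mathcal N[\psi]}{\mathcal D[\psi]},\qquad
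\mathcal N=k\!\int r_+\psi^2\,dt,\qquad
\mathcal D=\int\bigl(\dot\psi^2+k\,r_-\psi^2\bigr)\,dt . \tag{2}$$

Here $\psi$ ranges over the Sobolev space $W^{1,2}(\mathbb R)$. Since $r_-\ge R_d/2$ outside a bounded interval, $\mathcal D$ is equivalent to the squared norm of that space. Hence $0<\Lambda<\infty$, and functions of compact support suffice.

The link between Riccati equations and quadratic forms is classical [6]. We need a version for differential inequalities. Choose units with $k=1$, write $R_d=\epsilon^2$, and let $0\le\beta<1$. Let $Y$ be bounded and locally absolutely continuous.

**(A)** *If $\dot Y\ge r-\beta|r|+(1-\beta)Y^2$ on $\mathbb R$, then $\Lambda\le(1-\beta)^{-2}$.*

To see this, multiply by $\psi^2$ with compact support and integrate by parts:

$$(1-\beta)\mathcal N\le(1+\beta)\!\int r_-\psi^2-\int\bigl[2Y\psi\dot\psi+(1-\beta)Y^2\psi^2\bigr]\le\frac{\mathcal D}{1-\beta}.$$

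The last step completes the square and uses $1+\beta\le1/(1-\beta)$.

**(B)** *Let $\dot Y\le r+\beta|r|+(1+\beta)Y^2$ for $t\le t_1$, and let $\limsup_{t\to-\infty}Y<0$. If $\Lambda\le(1-\beta)/(1+\beta)$, then $Y(t_1)\le(1-\beta)\epsilon$.*

Here we take $\psi=\exp[(1+\beta)\int_t^{t_1}Y]$ for $t\le t_1$ and $\psi=e^{-\epsilon(t-t_1)}$ afterwards. This function decays exponentially in both directions. Multiplying the inequality by $\psi^2$ and integrating by parts up to $t_1$ gives

$$Y(t_1)+\int_{-\infty}^{t_1}\Bigl[\frac{\dot\psi^2}{1+\beta}+(1-\beta)r_-\psi^2\Bigr]dt\le(1+\beta)\mathcal N\le(1-\beta)\mathcal D .$$

The times $t>t_1$ contribute at most $\epsilon$ to $\mathcal D$, because $r_-\le\epsilon^2$. The integral on the left is therefore at least $(1-\beta)(\mathcal D-\epsilon)$, which proves (B).

Now consider the solution of Eq. (1) that comes from the stable state $-\epsilon$. It obeys $y\ge-\epsilon$. For $\Lambda>1$ it is unbounded, by (A) with $\beta=0$. For $\Lambda<1$, statement (B) with a small $\beta>0$ keeps it below $(1-\beta)\epsilon$, and it returns to $-\epsilon$. Thus the exact border of the normal form is $\Lambda=1$.

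It remains to convert $\Lambda$ into a duration. Call $r$ *unimodal* if it is first nondecreasing and then nonincreasing. Let $\Lambda_\theta$ belong to the stretched profile $r(t/\theta)$. For unimodal $r$ we claim that

$$\theta\Lambda\le\Lambda_\theta\le\theta^2\Lambda\qquad\text{for }\theta\ge1 . \tag{3}$$

Rescaling time shows that $\Lambda_\theta$ is given by Eq. (2) with $k$ replaced by $\theta^2k$. This yields the upper bound.

For the lower bound, let $t_-<t_+$ be the end points of the interval where $r>0$. Keep a given $\psi$ on this interval, and replace it by $\psi(t_\pm+\theta(t-t_\pm))$ on the two sides. The numerator becomes $\theta^2\mathcal N$. Outside the interval the derivative term grows by the factor $\theta$. The term $\theta^2k\int r_-\psi^2$ is at most $\theta$ times the original $k\int r_-\psi^2$, because $r_-$ increases outwards. The denominator is thus at most $\theta\mathcal D$, and Eq. (3) follows.

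Consequently, exactly one stretching of a unimodal profile has $\Lambda=1$. We denote its duration by $T_c$. Equation (3) gives

$$\Lambda\le T/T_c\ \ \text{for }T\le T_c,\qquad \Lambda\ge T/T_c\ \ \text{for }T\ge T_c . \tag{4}$$

## III. Bounds for the stability border

### A. Systems near a fold

Let $x$ lie in $\mathbb R^n$, or more generally in a real Banach space, and let

$$\dot x=Ax+F(x,r(t)) . \tag{5}$$

Solutions are defined by the variation-of-constants formula. We assume a generic fold at $x=0$, $r=0$, in the following sense.

**(F1)** $A$ generates a strongly continuous semigroup. There are a vector $v$ and a bounded functional $w$ with $w(v)=1$, $e^{tA}v=v$ and $w\circ e^{tA}=w$. For $w(z)=0$ one has $\|e^{tA}z\|\le Me^{-\gamma t}\|z\|$ with $\gamma>0$.

**(F2)** On a ball around $0$, the map $F(\cdot,0)$ has bounded continuous derivatives up to third order. Moreover, $F(0,0)=0$, $D_xF(0,0)=0$, and $k=\frac12w(D_x^2F(0,0)[v,v])>0$.

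**(F3)** The parameter ranges over an interval $I$, possibly unbounded, with $0$ in its interior. Both $F$ and $D_xF$ are Lipschitz in $r$, uniformly on the ball. The parameter is normalized by $w(F(0,r))=r$.

In $\mathbb R^n$, (F1) says that zero is a simple eigenvalue and that all other modes decay. For $\dot x=f(x)+p\,b(x)$ with $w(b(0))\ne0$, (F3) holds with $r=w(b(0))\,p$ and $I=\mathbb R$. For a general smooth $f(x,p)$ one takes $r=w(f(0,p))$ on a compact range where this function has a nonzero derivative.

The small parameter is the ratio of the slow and fast rates,

$$\epsilon=\sqrt{kR_d}\,/\gamma .$$

We rescale $t\to\gamma t$, $x\to kx/\gamma$ and $r\to kr/\gamma^2$. Then $k=\gamma=1$ and $R_d=\epsilon^2$, while $\Lambda$, $H$ and $T$ are unchanged. The components $y=w(x)$ and $z=x-yv$ obey

$$\dot y=r+y^2+g,\qquad \dot z=Az+h ,$$

with $g=w(F)-r-y^2$ and $h=F-w(F)v$. By Taylor's theorem and (F3), there are constants $K\ge1$ and $0<\sigma_0\le1/(8K^2)$ such that

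$$|g|\le K(|y|+\|z\|)\,(|r|+y^2+\|z\|),\qquad M\|h\|\le K(|r|+y^2+\|z\|^2) \tag{6}$$

whenever $|y|+\|z\|\le\sigma_0$ and $r\in I$.

At $r=-\epsilon^2$, solving $Az+h=0$ for $z$ and then $\dot y=0$ for $y$ gives the two usual equilibria. They have $y=\mp\epsilon+O(\epsilon^2)$ and $z=O(\epsilon^2)$. The first is the stable rest state $x_d=(y_d,z_d)$, and the second is the saddle.

We follow a solution with $x(t)\to x_d$ as $t\to-\infty$. It exists by the standard contraction argument (cf. Ref. [7]), and the proof below applies to any such solution. The overshoot is *safe* if $x(t)\to x_d$ as $t\to+\infty$. It *tips* if $y$ reaches the level $\delta=\sigma_0/(6K)$, which is independent of $\epsilon$ and lies far beyond the saddle. Where the system goes from there depends on its global dynamics.

**Theorem.** *Assume (F1)–(F3). There are $C,\epsilon_0>0$, depending only on the system, such that for $\epsilon\le\epsilon_0$ and every overshoot with values in $I$,*

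$$\begin{aligned}
\Lambda\le1-C\epsilon\quad&\Longrightarrow\quad\text{the overshoot is safe, and } y<\epsilon\text{ at all times},\\
\Lambda\ge1+C\epsilon\quad&\Longrightarrow\quad\text{the system tips}.
\end{aligned} \tag{7}$$

*For unimodal overshoots the same holds with $\Lambda$ replaced by $T/T_c$. In neither line can $C\epsilon$ be replaced by $o(\epsilon)$ for all systems.*

The proof gives $C=630K^3$. The dimension enters only through the constants in (F1)–(F3). The statement on $T/T_c$ follows from Eqs. (4) and (7). Below, $\epsilon$ is small and all $O$-terms are independent of the overshoot.

### B. Control of the fast modes

We do not slave $z$ to $y$. Instead, we bound it by the scalar memory variable

$$m(t)=M\int_{-\infty}^te^{-(t-s)}\,\|h(x(s),r(s))\|\,ds .$$

Variation of constants gives $\|z\|\le m$, and $m$ tends to a value of order $\epsilon^2$ as $t\to-\infty$. Put $q=|r|+y^2$. As long as $|y|+m\le\sigma$ for some $\sigma\le\sigma_0$, Eq. (6) implies

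$$|\dot y-r-y^2|\le K\sigma\,(q+m),\qquad \dot m\le-m+Kq+K\sigma m . \tag{8}$$

First we show that the forcing cannot excite the fast modes without also advancing $y$. Let $W=m-2Ky$. From Eq. (8) with $\sigma=\sigma_0$ and from $r\ge|r|-2\epsilon^2$ we find

$$\dot W\le-(1-3K^2\sigma_0)\,m-K(1-2K\sigma_0)\,q+4K\epsilon^2\le-\frac m2-\frac K2y^2+4K\epsilon^2 .$$

If $W\ge12K\epsilon$, then $m\ge6K\epsilon$ or $y\le-3\epsilon$. In both cases the right-hand side is negative. At early times $W=2K\epsilon+O(\epsilon^2)$, so $W$ never exceeds $12K\epsilon$. Thus the trajectory stays in the cone

$$0\le m\le2K(y+6\epsilon). \tag{9}$$

In particular, $y\ge-6\epsilon$. For $y\le\delta$ and $10\epsilon<\delta$, Eq. (9) gives $|y|+m\le5K\delta<\sigma_0$. Hence the solution exists, and Eqs. (8) and (9) remain valid, until $y$ reaches $\delta$. As long as $y$ has not exceeded $10\epsilon$, we may use the smaller value

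$$\sigma=\sigma_1=42K\epsilon .$$

Next we remove $m$ from the equation for $y$. Define

$$Y_\pm=y\pm\eta m,\qquad \eta=2K\sigma,\qquad \beta=3K^2\sigma\le\tfrac38 .$$

Equation (8) and $K\sigma\le1/8$ yield

$$\pm(\dot Y_\pm-r-y^2)\le K\sigma(q+m)+\eta(-m+Kq+K\sigma m)\le\beta q-\tfrac38\eta m .$$

We also have $|Y_\pm^2-y^2|=\eta m\,|2y\pm\eta m|\le2\sigma\eta m\le\eta m/4$. Replacing $y^2$ by $Y_\pm^2$ on both sides therefore costs at most $(1+\beta)\eta m/4\le\frac38\eta m$. We arrive at the closed inequalities

$$\dot Y_+\le r+\beta|r|+(1+\beta)Y_+^2,\qquad \dot Y_-\ge r-\beta|r|+(1-\beta)Y_-^2 , \tag{10}$$

with $Y_-\le y\le Y_+$. No bound on the size or the speed of $r$ has been used.

#### 1. Lower bound

Take $\sigma=\sigma_1$, so that $\beta=126K^3\epsilon$ and $C\epsilon=5\beta$. The first hypothesis in Eq. (7) implies $\Lambda\le(1-\beta)/(1+\beta)$. At early times $Y_+=-\epsilon+O(\epsilon^2)<0$. Statement (B) therefore applies for as long as $y\le10\epsilon$, and gives

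$$y\le Y_+\le(1-\beta)\epsilon .$$

So $y$ never reaches $10\epsilon$, and this bound holds for all times.

To show recovery, note that $r\to-\epsilon^2$ as $t\to\infty$. In the band $|Y_+|\le(1-\beta)\epsilon$, Eq. (10) then gives

$$\dot Y_+\le-(1-\beta)\beta^2\epsilon^2+o(1)\qquad(t\to\infty).$$

Hence $Y_+$ eventually lies below the band and stays there. From then on $-6\epsilon\le y\le-\epsilon/2$, and Eq. (8) eventually gives $\|z\|\le m=O(\epsilon^2)$.

These bounds define a convex set that contains $x_d$. On it, at $r=-\epsilon^2$, assumptions (F2) and (F3) give $\partial_yg=O(\epsilon^2)$, while $D_zg$ and $D_xh$ are $O(\epsilon)$. Let $\Delta_y$ and $\Delta_z$ be the upper limits of $|y-y_d|$ and $\|z-z_d\|$ as $t\to\infty$. We subtract the equilibrium equations and use $y+y_d\le-\epsilon$. Variation of constants yields

$$\epsilon\Delta_y\le O(\epsilon^2)\Delta_y+O(\epsilon)\Delta_z,\qquad \Delta_z\le O(\epsilon)(\Delta_y+\Delta_z).$$

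The first inequality gives $\Delta_y=O(\Delta_z)$, and the second then forces $\Delta_y=\Delta_z=0$. The overshoot is safe.

#### 2. Upper bound

Again take $\sigma=\sigma_1$. The second hypothesis in Eq. (7) gives $\Lambda\ge1+5\beta>(1-\beta)^{-2}$. If $y$ stayed below $10\epsilon$, then $Y_-$ would be a bounded function contradicting (A). Hence $y(t_1)=10\epsilon$ at some time $t_1$.

We now switch to the function $Y_-$ built with $\sigma=\sigma_0$. By Eq. (9),

$$\eta m\le4K^2\sigma_0\,(y+6\epsilon)\le\tfrac12(y+6\epsilon),$$

so that $Y_-(t_1)\ge2\epsilon$. Whenever $Y_-\ge2\epsilon$, Eq. (10) with $\beta\le3/8$ gives

$$\dot Y_-\ge-\tfrac{11}8\epsilon^2+\tfrac58(2\epsilon)^2=\tfrac98\epsilon^2 .$$

Since $y\ge Y_-$, the level $\delta$ is reached in finite time. This completes the proof of Eq. (7).

### C. Optimality of the error

Consider the two systems

$$\dot y=r+y^2+\mu z^2,\qquad \dot z=-z+r,\qquad \mu=\pm1 .$$

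Let $r=2(1+c\epsilon)-\epsilon^2$ for $0<t<\epsilon$ and $r=-\epsilon^2$ otherwise, with fixed $c$. For rectangular overshoots the normal form has $T_c=2H^{-1/2}\arctan H^{-1/2}$ [4]. Hence

$$T/T_c=1+c\epsilon+O(\epsilon^2).$$

The rest state is $y=-\epsilon+O(\epsilon^3)$, $z=-\epsilon^2$. At the end of the pulse $y=\epsilon+2c\epsilon^2+O(\epsilon^3)$. Afterwards

$$z=-\epsilon^2+\bigl(2\epsilon+O(\epsilon^2)\bigr)e^{-(t-\epsilon)} .$$

Over the following time span $|\ln\epsilon|$, the integral of $z^2$ is $2\epsilon^2+O(\epsilon^3)$. Gronwall's inequality keeps $y-\epsilon=O(\epsilon^2)$ during this span, so that $y^2-\epsilon^2=O(\epsilon^3)$. At its end

$$y=\epsilon+2(c+\mu)\epsilon^2+O(\epsilon^3|\ln\epsilon|).$$

From then on $\dot y=y^2-\epsilon^2+O(\epsilon^4)$. For small $\epsilon$ the system therefore tips if $c+\mu>0$ and recovers if $c+\mu<0$.

With $\mu=1$ and $c=-1/2$ it tips at $T/T_c\simeq1-\epsilon/2$. With $\mu=-1$ and $c=1/2$ it recovers at $T/T_c\simeq1+\epsilon/2$. By Eq. (4), $\Lambda$ deviates from one at least as much, in the same direction. This proves the last claim of the theorem.

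## IV. Nontrivial examples

We now compute $T_c$. Since the theorem is uniform in $H$, we may let $H\to\infty$ at fixed small $\epsilon$ when $I$ is unbounded above. The exponents below are then exact for Eq. (5), and the prefactors hold up to a factor $1+O(\epsilon)$.

In the original units, put $s=\sqrt{kR_d}\,t$ and $V=1+r/R_d\ge0$, and define

$$\lambda=\sup_{\psi\neq0}\frac{\int V\psi^2\,ds}{\int(\psi'^2+\psi^2)\,ds}.$$

Subtracting $\int\min(V,1)\psi^2ds$ from the numerator and the denominator gives the quotient in Eq. (2). Hence $\Lambda\le\lambda$ if $\lambda<1$, and $\Lambda\ge\lambda$ if $\lambda>1$. The two denominators are equivalent norms squared, so $\lambda=1$ implies $\Lambda=1$. The border can thus be computed from $\lambda=1$.

The test function $e^{-|s|}$ and the inequality $2\max\psi^2\le\int(\psi'^2+\psi^2)\,ds$ give

$$\frac12\int Ve^{-2|s|}ds\;\le\;\lambda\;\le\;\frac12\int_{|s|<a}V\,ds+\sup_{|s|\ge a}V \tag{11}$$

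for $0<a\le\infty$. Estimates of this kind are familiar for weakly bound quantum states [8,9].

We consider overshoots of fixed shape, $V=(1+H)\,\varphi(s/\ell)$. Here $\varphi$ is unimodal, is continuous at its maximum $\varphi(0)=1$, and tends to zero at infinity. The duration is $T=\ell\,\omega(H)$, where $\omega(H)$ is the length of the interval on which $\varphi>1/(1+H)$. On the border, the lower bound in Eq. (11) forces $\ell\to0$ as $H\to\infty$, because $\int\varphi(s/\ell)e^{-2|s|}ds$ is positive and nondecreasing in $\ell$.

### A. Gaussian and other integrable overshoots

For integrable $\varphi$, Eq. (11) with $a=\infty$ and $\lambda=1$ reads

$$(1+H)\,\ell\int\varphi(\xi)\,e^{-2\ell|\xi|}d\xi\le2\le(1+H)\,\ell\int\varphi\,d\xi .$$

The ratio of the two integrals tends to one by dominated convergence. Therefore

$$T_c=\frac{2\,\omega(H)}{H\int\varphi}\,\bigl(1+o(1)\bigr)\qquad(H\to\infty). \tag{12}$$

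No symmetry of $\varphi$ is needed. Every triangular overshoot has $T_c\sim4/H$, where Ref. [4] gave the bounds $2/H$ and $8/H$. For the Gaussian $\varphi=e^{-\xi^2}$ we have $\omega=2\sqrt{\ln(1+H)}$, and

$$T_c\sim\frac4{\sqrt\pi}\,\frac{\sqrt{\ln H}}{H}.$$

The earlier upper and lower bounds differed here by a factor of order $\sqrt{\ln H}$.

For the Pöschl–Teller shape $\varphi=\operatorname{sech}^2\xi$ [10] the entire crossover is explicit. When $\ell=1/H$, the function $\tanh(Hs)$ solves the scaled normal form $y'=y^2-1+V$. It runs from the stable state to the saddle, so $\Lambda=1$ by Sect. II. Hence, for all $H>0$,

$$T_c=\frac2H\operatorname{arsinh}\sqrt H . \tag{13}$$

This passes from $2H^{-1/2}$ to $\ln(4H)/H$. By the theorem it is the border of every system (5), with relative error $O(\epsilon)$ along the whole curve.

### B. Overshoots with power-law tails

The family of Ref. [4] corresponds to $\varphi=1/(1+|\xi|^\kappa)$, with $\omega=2H^{1/\kappa}$. There are three regimes.

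For $\kappa>1$ we have $\int\varphi=2\pi/[\kappa\sin(\pi/\kappa)]$, and Eq. (12) gives

$$T_c\sim\frac{2\kappa}\pi\,\sin\frac\pi\kappa\;H^{-1+1/\kappa}. \tag{14}$$

This proves the exponent that Ref. [4] supported numerically, and it supplies the prefactor. For $\kappa=2$ the result is $(4/\pi)H^{-1/2}$, which is smaller than the earlier upper bound by a factor $\pi$.

For $\kappa=1$ we have $V=(1+H)\ell/(\ell+|s|)$. We use Eq. (11) with $a=1$, and $e^{-2s}\ge1-2s$ on $[0,1]$. This gives

$$\ln(1+1/\ell)-2\le\frac{\lambda}{(1+H)\ell}\le\ln(1+1/\ell)+1 .$$

At $\lambda=1$ it follows that $\ln(1/\ell)=\ln H+\ln\ln H+O(1)$. With $T=2H\ell$ we obtain

$$T_c=\frac2{\ln H+\ln\ln H+O(1)} . \tag{15}$$

The same logarithm appears in the one-dimensional hydrogen atom [11].

For $0<\kappa<1$ we fix $T$. The function $V/(1+H^{-1})=1/(H^{-1}+|2s/T|^\kappa)$ increases to $|2s/T|^{-\kappa}$ as $H\to\infty$. By monotone convergence $\lambda\to(T/2)^\kappa\lambda_\kappa$, where $\lambda_\kappa$ is the value of $\lambda$ for $V=|s|^{-\kappa}$. Equation (11) with $a=\kappa$ shows that

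$$2^{\kappa-1}\,\Gamma(1-\kappa)\le\lambda_\kappa\le\frac{\kappa^{-\kappa}}{1-\kappa}.$$

Since $\lambda$ increases with $T$, we conclude that

$$\lim_{H\to\infty}T_c=2\lambda_\kappa^{-1/\kappa}\ge2\kappa(1-\kappa)^{1/\kappa}>0 . \tag{16}$$

Such overshoots can be safe at arbitrarily large amplitude without becoming shorter. Their peaks sharpen as they grow, and the area above the threshold stays bounded.

## V. Discussion

### A. Earlier literature

For the parabola $r=R(1-4t^2/t_e^2)$ without a baseline, $\mathcal D-\mathcal N$ is the energy of a harmonic oscillator with lowest eigenvalue $2\sqrt{kR}/t_e-kR$. It is nonnegative exactly when $kRt_e^2\le4$, which is the law of Ref. [3]. That law needs shallow and slow forcing but allows any $R_d$. The theorem needs small $R_d$ but allows any overshoot.

Li *et al.* [12] used the linearization of the Riccati equation to study tipping in the normal form. Longo *et al.* [13] classified tracking and tipping for scalar quadratic equations. Beekmann and Lux-Gottschalk [14] proved that the normal form has a unique critical rate. These works concern scalar equations. The identification of the border of Eq. (1) with $\Lambda=1$ belongs to the same classical circle of ideas, and we do not claim it as new.

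The new step is the passage to arbitrary systems through Eqs. (9) and (10). Cones and Lyapunov functions are standard tools in invariant manifold theory. Here they produce errors proportional to $|r|$ and $Y^2$, which change the quotient (2) only by a factor $1+O(\epsilon)$. The choice of quotient matters. Since $\lambda\le1+H$, an error $O(\epsilon)$ in $\lambda$ could not detect tipping for $H\ll\epsilon$. The same error in $\Lambda$ fixes the critical duration at every $H$.

Enache *et al.* concentrated on $\kappa\ge2$ and concluded that high overshoots are more dangerous than the inverse square-root law suggests. Equation (14) confirms this in that range. For $\kappa<2$, Eqs. (14)–(16) show that the comparison is reversed.

### B. Applications in Earth system sciences

The criterion needs only the forcing and the coefficient $k$. To leading order, $k$ is determined by the recovery time $\tau_d=1/(2\sqrt{kR_d})$ of the unforced system. The fast modes of a large model enter only through the error term.

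Equation (11) with $a=\infty$ also gives a rule that is independent of the shape. Any overshoot, or any train of overshoots, is safe if

$$\int(r+R_d)\,dt\le(1-C\epsilon)\,S_0,\qquad S_0=2\sqrt{R_d/k}=4R_d\tau_d . \tag{17}$$

By the derivation of Eq. (12), high and narrow pulses show that $S_0$ cannot be increased. For overshoots much shorter than $\tau_d$, the relevant quantity is thus the accumulated excess over the *baseline*. The different exponents in Eq. (14) arise from expressing this one budget through the time spent above the *threshold*.

The constants $C$ and $\epsilon_0$ are not optimized, and they would have to be estimated before applying the theorem to a given climate model. The theorem does not decide the outcome inside the window $|\Lambda-1|<C\epsilon$, and it does not include noise.

## VI. Conclusion

For any system near a generic saddle-node bifurcation, the border between safe and unsafe overshoots lies at

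$$\Lambda=1+O(\epsilon).$$

The error is uniform in the amplitude, duration and shape of the overshoot, and its order is optimal. For unimodal overshoots the critical duration is $T_c\,(1+O(\epsilon))$, with the following behavior at large amplitude.

| Shape | $T_c$ as $H\to\infty$ |
|---|---|
| finite support of length $L$ | $2L/(H\int\varphi)$ |
| Gaussian | $(4/\sqrt\pi)\sqrt{\ln H}/H$ |
| power law, $\kappa>1$ | $(2\kappa/\pi)\sin(\pi/\kappa)\,H^{-1+1/\kappa}$ |
| power law, $\kappa=1$ | $2/\ln H$ |
| power law, $\kappa<1$ | $2\lambda_\kappa^{-1/\kappa}$ |

The crossover found in Ref. [4] for the normal form is therefore a property of all generic folds, in any number of dimensions.

## Appendix: High overshoots far from the fold

When $R_d$ is not small, the large-amplitude exponents persist and the prefactor becomes a global quantity. The argument is the standard impulsive limit, which also underlies the charge threshold in nerve stimulation [15].

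Let $\dot x=f(x)+u(t)\,b(x)$ in $\mathbb R^n$, with $f,b\in C^1$ and $u=r+R_d$. Let $x_d$ be a linearly stable zero of $f$, and let $\Phi^S$ be the flow of $b$. Consider a sequence of overshoots such that, for every $a>0$,

$$\int_{-a}^au\,dt\to S,\qquad \sup_{|t|\ge a}u\to0 . \tag{A1}$$

Suppose that $\Phi^S(x_d)$ lies in the basin of a linearly stable zero $x_*$ of $f$. We claim that, far enough along the sequence, the trajectory from $x_d$ converges to $x_*$.

By linear stability, $x(-a)\to x_d$ along the sequence. On $[-a,a]$ we compare $x$ with $\bar x(t)=\Phi^{U(t)}(x_d)$, where $U(t)=\int_{-a}^tu$. Since $\dot{\bar x}=u\,b(\bar x)$, Gronwall's inequality gives

$$|x-\bar x|\le\bigl(|x(-a)-x_d|+2a\max|f|\bigr)\,e^{L_bU(a)} .$$

The maximum and the Lipschitz constant $L_b$ of $b$ are taken on a compact neighborhood of the arc from $x_d$ to $\Phi^S(x_d)$. For small fixed $a$, the point $x(a)$ therefore eventually lies in a fixed closed ball inside the basin of $x_*$. For $t>a$ the forcing is uniformly small and decays, so the trajectory converges to $x_*$.

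Assume now that $\Phi^S(x_d)$ stays in the basin of $x_d$ for $S<S_c$, and lies in the basin of another linearly stable equilibrium for $S$ slightly above $S_c$.

For an integrable unimodal shape with fixed area $S$, condition (A1) holds as $H\to\infty$, because $|\xi|\varphi(\xi)\to0$. For $\kappa=1$ it holds with $t_e=S/(R_d\ln H)$. In both cases the first transition from recovery to tipping is given by the leading order of Eq. (12) or (15), multiplied by $S_c/S_0$.

For $\kappa<1$ and $H\ge1$ we have $u\le2R_d\,|2t/t_e|^{-\kappa}$. Thus (A1) holds with $S=0$ along every sequence with $t_e\to0$. It follows that there is a positive duration below which all amplitudes $H\ge1$ are safe.
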